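\documentclass[11pt]{amsart}

\usepackage[textwidth=5.4in,textheight=8.2in,centering]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ztwo}{\mathbb Z_2}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathrm B}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\susp}{\operatorname{susp}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fix}{\operatorname{Fix}}

\title[Co-Indices of Iterated Suspensions]{On the Gaps Between the Co-Indices of the Iterated Suspensions of a Free \texorpdfstring{$\Ztwo$}{Z2}-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suspension raises the co-index of a free $\Ztwo$-space by at least one, and
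Daneshpajouh showed, using aspherical complexes, that the excess can be
arbitrarily large. We determine all possible sequences of excesses under
iterated suspension. For every finitely supported sequence $g_0,g_1,\dots$ of
nonnegative integers and every $r$, there is an $r$-connected finite free
$\Ztwo$-complex $\K$ with
\[
\coind(\susp^{k+1}(\K))=\coind(\susp^k(\K))+1+g_k\qquad(k\geq0),
\]
and its dimension is the least that its co-indices allow. In the opposite
direction, if $\K$ is simply connected, then $\coind(\susp(\K))$ is bounded by
a function of $\coind(\K)$. Thus, for connected complexes, only the first
suspension can take a bounded co-index to an unbounded one. We also find the
exact minimum of $\coind(\susp^k(\K))$ in terms of $k$, the connectivity, and
the stable co-index.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space with an involution $x\mapsto -x$. We give its unreduced
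suspension $\susp(X)$ the involution $[x,\tau]\mapsto[-x,-\tau]$, where
$\tau\in[-1,1]$. The $k$-fold suspension $\susp^k(X)$ is then the join of $X$
with the antipodal sphere $\Sphere^{k-1}$. The co-index $\coind(X)$ is the
supremum of those $m$ for which $\Sphere^m$ maps equivariantly to $X$. By a
\emph{complex} we mean a nonempty finite simplicial complex with a free
simplicial involution. Put
\[
c_k(X)=\coind(\susp^k(X))-k .
\]
Suspension of maps and the Borsuk--Ulam theorem show that every complex
satisfies
\begin{equation}\label{eq:chain}
c_0(\K)\leq c_1(\K)\leq c_2(\K)\leq\dots\leq\dim\K .
\end{equation}
The eventual value $c_\infty(\K)$ is the \emph{stable co-index}, and we call the
differences $c_{k+1}(\K)-c_k(\K)$ the \emph{gaps}. The purpose of this paper is
to find which gaps occur.

The behavior of these invariants under suspension was already considered by
Conner and Floyd~\cite{CF}. It also matters in graph coloring. The box complex
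$\B(G)$ of a graph maps equivariantly to $\Sphere^{\chi(G)-2}$ (see~\cite{DM}),
so
\begin{equation}\label{eq:box}
\chi(G)\geq c_k(\B(G))+2\qquad\text{for every }k\geq0 .
\end{equation}
Csorba~\cite{Csorba} proved that every complex is $\Ztwo$-homotopy equivalent to
some $\B(G)$, and that the second box complex $\B_0(G)$ is $\Ztwo$-homotopy
equivalent to $\susp(\B(G))$. Hence the cases $k=0,1$ of \eqref{eq:box} are the
two usual co-index bounds.

Simonyi, Tardos, and Vre\'cica~\cite{STV} found surfaces with
$(c_0,c_1)=(1,2)$ and asked whether the first gap can be larger. Daneshpajouh and
Meunier~\cite{DM} obtained $(c_0,c_1)=(1,3)$. Daneshpajouh~\cite{Dan} then
realized the sequence $(1,n,n,\dots)$ in every dimension $n\geq2$. His examples
for $n\geq3$ are aspherical complexes with the homology of a sphere. Their gap
is caused by the fundamental group, which the first suspension destroys, so the
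method gives no later gap and no simply connected example. Our main result
gives both.

\begin{theorem}\label{thm:main}
Let $1\leq c_0\leq c_1\leq\cdots$ be integers that are eventually equal to
$n\geq3$, and let $g\geq1$ be an integer.
\begin{enumerate}
\item[(a)] Suppose that every $j\geq2$ with $c_j>c_{j-1}$ satisfies
\[
c_j-c_{j-1}\leq g\qquad\text{and}\qquad c_j\geq(2g+1)j+g .
\]
Then there is an $n$-dimensional complex $\K$ such that
\[
\coind(\susp^k(\K))=c_k+k\qquad\text{for all }k\geq0 .
\]
\item[(b)] Let $1\leq r<c_0$. Suppose that every $j\geq1$ with $c_j>c_{j-1}$
satisfies
\[
c_j-c_{j-1}\leq g\qquad\text{and}\qquad c_j\geq g(j+r)+\max\{r+1,(g+1)j\}.
\]
Then there is such a complex $\K$ that is $r$-connected.
\end{enumerate}
\end{theorem}

By \eqref{eq:chain}, the dimension cannot be lowered. The hypothesis of (a) is
empty for the sequence $(1,n,n,\dots)$, which is the case treated
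in~\cite{Dan}. For any prescribed gaps, the hypothesis of (b) holds as soon as
$c_0$ is large. This classifies the sequences of gaps.

\begin{corollary}\label{cor:gaps}
Let $r\geq0$. A sequence of nonnegative integers is the sequence of gaps of an
$r$-connected complex if and only if it is finitely supported.
\end{corollary}

By Csorba's theorem, the successive bounds \eqref{eq:box} can therefore improve
on one another by any finitely supported sequence of amounts, even when $\B(G)$
is highly connected. Taking $r=1$ and a single gap in (b) shows that the gap of
a simply connected complex can be proportional to its co-index.

\begin{corollary}\label{cor:linear}
For all $g\geq1$ and $m\geq2g+1$, there is a simply connected complex $\K$ of
dimension $m+g$ with
\[
\coind(\K)=m\qquad\text{and}\qquad\coind(\susp(\K))=m+g+1 .
\]
\end{corollary}

The hypotheses of Theorem~\ref{thm:main} require the co-index to grow both with
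the size of a gap and with its position. The next two theorems show that
neither requirement can be dropped.

\begin{theorem}\label{thm:bounded}
For every $m$ there is an $N$ such that each simply connected complex $\K$ with
$\coind(\susp(\K))\geq N$ has $\coind(\K)\geq m$.
\end{theorem}

Here $N$ depends neither on the dimension nor on the homology of $\K$.

\begin{theorem}\label{thm:stable}
Let $r\geq0$ and $n\geq2r+1$. Every $r$-connected complex $\K$ with
$c_\infty(\K)=n$ satisfies
\[
\coind(\susp^k(\K))\geq\min\{2(r+k)+1,\ n+k\}\qquad\text{for all }k\geq0 ,
\]
and there is such a complex, of dimension $n$, for which equality holds for all
$k$.
\end{theorem}

The inequality is a classical consequence of Freudenthal's theorem
(cf.~\cite{CF}); what we add is its sharpness. For a connected complex it shows
that $c_j>c_{j-1}$ forces $c_j\geq j+1$, so the linear growth in $j$ in
Theorem~\ref{thm:main} has the right order. Together, the three theorems say
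exactly which co-indices control which others.

\begin{corollary}\label{cor:control}
Let $0\leq k<l\leq\infty$. On connected complexes, $c_l-c_k$ is unbounded.
However, $c_l$ is bounded by a function of $c_k$ if and only if $k\geq1$ and
$l<\infty$.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:gaps}. If $k\geq1$ and
$l<\infty$, apply Theorem~\ref{thm:bounded} to the simply connected complexes
$\susp^k(\K),\dots,\susp^{l-1}(\K)$. If $k=0$, use the examples of~\cite{Dan}.
If $l=\infty$, use Theorem~\ref{thm:stable} with $r=0$, for which $c_k\leq k+1$
and $n$ is arbitrary.
\end{proof}

We do not characterize the sequences $(c_k)$ themselves. In particular, the
largest value of $c_1$ on simply connected complexes with $c_0=m\geq3$ is finite
and at least $m+\lfloor(m-1)/2\rfloor$, but our proof gives no explicit upper
bound for it.

\section{Proof of the Main Result}

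We first use iterated Whitehead products to obtain an upper bound for the
co-indices of all suspensions of a space. We then construct spaces that attain
this bound, and assemble them.

Homology and cohomology have coefficients in $\F$ unless stated otherwise. The
symbol $\Sigma$ denotes reduced suspension, and
$S^{k\sigma}=D^k/\Sphere^{k-1}$ carries the involution $v\mapsto-v$. For the
classical results of homotopy theory that we quote by name, see~\cite{Wh}. We
use three standard facts without further comment.
\begin{itemize}
\item If an equivariant map is $m$-connected as an ordinary map, then equivariant
maps from free $\Ztwo$-CW complexes of dimension at most $m$ lift through it up
to equivariant homotopy.
\item If a free $\Ztwo$-CW complex has $c_k\geq m$, then so does a finite
subcomplex of its $m$-skeleton. This is cellular approximation, since the cells
of $\susp^k(X)$ outside $\Sphere^{k-1}$ can be taken to be the products of $D^k$
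with the cells of $X$.
\item A finite free $\Ztwo$-CW complex is $\Ztwo$-homotopy equivalent to a complex
of the same dimension.
\end{itemize}

Write $H^*_{\Ztwo}(X)$ for Borel cohomology, an algebra over
$H^*(\RP^\infty)=\F[t]$. For free $X$ it is the cohomology of the orbit space
$\overline X$. Let $U\in H^k_{\Ztwo}(\susp^k(X),\Sphere^{k-1})$ be the Thom
class. Its image in absolute cohomology is $t^k$, and $U^2=t^kU$. Given an
equivariant map $f\colon\Sphere^M\to\susp^k(X)$ and a class
$y\in H^i_{\Ztwo}(X)$ with $i+k\leq M$, define $\varphi_f(y)\in\F$ by
\[
f^*(Uy)=\varphi_f(y)\,t^{i+k}\in H^{i+k}(\RP^M).
\]
The function $\varphi_f$ is additive in each degree. Wherever it is defined,
\begin{equation}\label{eq:phi}
\varphi_f(1)=1,\qquad\varphi_f(ty)=\varphi_f(y).
\end{equation}
Since $(Ux)(Uy)=t^kUxy$, we also have
\begin{equation}\label{eq:mult}
\varphi_f(xy)=\varphi_f(x)\varphi_f(y)\qquad\text{if }|x|+|y|+2k\leq M .
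\end{equation}

Let $A=(A_0,\dots,A_g)$, with $g\geq1$, be pointed simplicial sets such that
$A_i$ is $(d_i-1)$-connected, $d_i\geq1$, and $H_{d_i}(A_i)\cong\F$. Put
$e=2+\sum_id_i$. Let $F(A)$ be Milnor's free simplicial group on
$\bigvee_iA_i$, and let $V(A)$ be the diagonal of its degreewise nerve. The
natural map $\Sigma\bigvee_iA_i\to V(A)$ is a weak equivalence. The commutator
$[a_0,[a_1,\dots,[a_{g-1},a_g]\dots]]$ defines a map
$A_0\wedge\dots\wedge A_g\to F(A)$, and hence the iterated Whitehead product
\[
\omega\colon W(A):=\Sigma(A_0\wedge\dots\wedge A_g)\longrightarrow V(A).
\]
Let $Y(A)$ be the reduced mapping cone of $\omega$. The space $W(A)$ is
$(e-2)$-connected. Let $w\in H^e(Y(A))$ be the pullback of the generator of
$H^e(\Sigma W(A))$.

These constructions are made degreewise. If $Z$ is a pointed simplicial set, a
simplex $z$ of $Z$ therefore induces a map on them through $a\mapsto z\wedge a$.
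This gives natural maps
\begin{equation}\label{eq:assembly}
Z\wedge V(A)\to V(Z\wedge A),\qquad Z\wedge Y(A)\to Y(Z\wedge A),
\end{equation}
where $Z\wedge A=(Z\wedge A_0,\dots,Z\wedge A_g)$. The first is a weak
equivalence. On the quotients $\Sigma W$, the second is induced by the diagonal
$Z\to Z^{\wedge(g+1)}$. From now on we pass freely to geometric realizations.

The next lemma rests on the duality between Whitehead and Massey products,
which goes back to Uehara and Massey~\cite{UM}.

\begin{lemma}\label{lem:massey}
Every map $h\colon\RP^M\to Y(A)$ satisfies $h^*w=0$.
\end{lemma}

\begin{proof}
We omit $A$ from the notation and may assume $M=e$. The space $V$ is simply
connected and $(Y,V)$ is $(e-1)$-connected. Thus $h$ factors, up to homotopy,
through a map $h\colon(P,P')\to(Y,V)$, where $P=\RP^e/\RP^1$ and
$P'=\RP^{e-1}/\RP^1$. Let $\alpha\in\pi_{e-1}(P')$ attach the top cell of $P$.
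Suppose that $h^*w\neq0$. The Hurewicz theorem gives
$\pi_e(Y,V)\cong\pi_{e-1}(W)$, so $h_*\alpha=\omega_*\beta$ for some $\beta$
with nonzero Hurewicz image modulo $2$.

By the Bott--Samelson theorem, $\Lambda=H_*(\Omega V)$ is the tensor algebra on
$\bigoplus_i\widetilde H_*(A_i)$. Let $\xi\in\Lambda_{e-2}$ be the Hurewicz image
of the adjoint of $\omega_*\beta$. The generators $x_i\in H_{d_i}(A_i)$ are
spherical, so Samelson's formula gives
\[
\xi=[x_0,[x_1,\dots,[x_{g-1},x_g]\dots]] .
\]
This is a nonzero sum of words without repeated letters. It is not the square
of a homogeneous element, because the lexicographically leading word of such a
square is itself a square.

We now compute $\xi$ from $\alpha$. Model $\RP^e$ by the $e$-skeleton of the
nerve of $\Ztwo$. It has one nondegenerate simplex $u_i$ in each dimension
$i\leq e$, zero differential modulo $2$, and diagonal
$u_i\mapsto\sum_j u_j\otimes u_{i-j}$. By Adams's theorem~\cite{Adams},
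$H_*(\Omega P)$ is the homology of the free algebra on $z_2,\dots,z_e$ with
\[
|z_i|=i-1,\qquad dz_i=\sum_{j=2}^{i-2}z_jz_{i-j}.
\]
Omitting $z_e$ gives the corresponding model $C'$ of $\Omega P'$. The Hurewicz
image of the adjoint of $\alpha$ dies in $H_{e-2}(\Omega P)$, so it is either $0$
or the class of $dz_e$.

Choosing cycles for the generators gives a quasi-isomorphism of differential
algebras $(\Lambda,0)\to C_*(\Omega V)$. As $C'$ is free, the map
$C'\to C_*(\Omega V)$ induced by $h$ lifts, up to chain homotopy, to a map of
differential algebras $C'\to(\Lambda,0)$; see~\cite{AH}. Let $y_i$ be the image
of $z_i$. Then $\sum_jy_jy_{i-j}=0$ for $i<e$. If $j$ is least with
$y_j\neq0$ and $2j<e$, this gives $y_j^2=0$, which is impossible in a tensor
algebra. Hence $y_j=0$ for $2j<e$. It follows that $\xi$ is $0$ or
$y_{e/2}^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:criterion}
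Let $X$ be a free $\Ztwo$-CW complex, let $p\colon\overline X\to Y(A)$ be a map,
and let $f\colon\Sphere^M\to\susp^k(X)$ be equivariant. If $M\geq e+(g+1)k$, then
$\varphi_f(p^*w)=0$.
\end{lemma}

\begin{proof}
For $k=0$ this is Lemma~\ref{lem:massey}. For $k\geq1$, let $Z=K(\F,k)$ and
consider
\[
\RP^M\to(S^{k\sigma}\wedge X_+)/\Ztwo\to Z\wedge\overline X_+
\to Z\wedge Y(A)\to Y(Z\wedge A).
\]
The first map is induced by $f$ and the collapse of $\Sphere^{k-1}$. The second
is the Thom diagonal followed by a map representing $U$. The others come from
$p$ and \eqref{eq:assembly}. The class $w$ of $Y(Z\wedge A)$ pulls back to
$U^{g+1}p^*w=t^{gk}Up^*w$ on the Thom space, and so to
$\varphi_f(p^*w)\,t^{e+(g+1)k}$ on $\RP^M$. Now apply Lemma~\ref{lem:massey} to
$Z\wedge A$.
\end{proof}

In particular, if $p^*w=t^e$, then $c_k(X)\leq e-1+gk$ for every $k$. We show
next that this bound can be attained.

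\begin{lemma}\label{lem:existence}
Let $g,j,r\geq1$ and $a\geq\max\{r,(g+1)j-1\}$. Take
\[
A=(K(\F,a),S^r,\dots,S^r),
\]
so that $e=a+gr+2$. There are a complex $X$ and a map
$p\colon\overline X\to Y(A)$ with
\[
p^*w=t^e\qquad\text{and}\qquad\dim X=c_j(X)=e-1+gj .
\]
\end{lemma}

\begin{proof}
Put $m=e-1+(g+1)j$, so that $m\leq e+a$. The canonical map
$\Sigma K(\F,q)\to K(\F,q+1)$ is $(2q+1)$-connected. Therefore
\[
\Sigma W=\Sigma^{e-a}K(\F,a)\longrightarrow K(\F,e)
\]
is $(e+a)$-connected, and some map $\gamma\colon\RP^m\to\Sigma W$ pulls the
generator back to $t^e$. Replace $\Sigma W$ by the union of two cones on $W$.
After a homotopy, the height coordinate of $\gamma$ is smooth near its zero
set and has $0$ as a regular value. The preimages of the cones in $\Sphere^m$
are then invariant submanifolds $B_+$ and $B_-$ with common boundary $B_0$.
Define
\[
X=(B_-\times V)\cup_{B_0}B_+,
\]
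where $b\in B_0\subset B_+$ is glued to $(b,\omega\gamma(b))$ and $\Ztwo$ acts
trivially on $V$. This space has the equivariant homotopy type of a free
$\Ztwo$-CW complex. Define $p\colon\overline X\to Y$ by the projection to $V$ on
the first piece, and by $\gamma$ into the cone on $W$ on the second. The
composite $\overline X\to Y\to\Sigma W$ is homotopic to the projection
$\overline X\to\RP^m$ followed by $\gamma$. Hence $p^*w=t^e$.

We claim that $\omega\gamma\colon B_0\to V\subset\susp^j(V)$ is equivariantly
homotopic to the constant map at the base point of $V$. The maps
\[
\susp^j(V)\longrightarrow S^{j\sigma}\wedge V\longrightarrow V(S^{j\sigma}\wedge A)
\]
are equivariant and are ordinary weak equivalences, so we may check the claim in
the last space. Their composite is induced on $V$ by $a_i\mapsto0\wedge a_i$. By
naturality of $\omega$, our map factors equivariantly through
$W(S^{j\sigma}\wedge A)$. This space is $(m-1)$-connected and has a fixed base
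point, while $B_0$ is free of dimension $m-1$. The claim follows.

Consequently $\omega\gamma|_{B_0}$ extends to an equivariant map
$u\colon B_-\to\susp^j(V)$. The composite
\[
B_-\xrightarrow{(\mathrm{id},u)}B_-\times\susp^j(V)\longrightarrow
\susp^j(B_-\times V)\longrightarrow\susp^j(X)
\]
agrees on $B_0$ with $B_+\to X\subset\susp^j(X)$. Together they form an
equivariant map $\Sphere^m\to\susp^j(X)$. Thus $c_j(X)\geq m-j=e-1+gj$.
Finally, replace $X$ by a suitable finite subcomplex of its $(m-j)$-skeleton and
use \eqref{eq:chain}.
\end{proof}

To adjust $c_0$ in part (a), we follow~\cite{Dan} and use Leary's theorem. The
naturality statement is spelled out in~\cite[Lemma~2]{Dan}.

\begin{theorem}[Leary {\cite[Theorem~A]{Leary}}]\label{thm:leary}
For every finite connected simplicial complex $\mathcal L$ of dimension
$n\geq3$, there are a finite aspherical $n$-dimensional cubical complex
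$\mathcal T$ and a map $\mathcal T\to\mathcal L$ inducing an isomorphism on
integral homology. Both are natural for simplicial automorphisms of
$\mathcal L$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (b). Let $J=\{j\geq1:c_j>c_{j-1}\}$. For $j\in J$, the hypothesis
allows us to apply Lemma~\ref{lem:existence} with $a=c_j-g(j+r)-1$. We obtain a
complex $X_j$ and a map $p_j\colon\overline X_j\to Y_j$ to an $r$-connected space
with
\[
\dim X_j=c_j(X_j)=c_j,\qquad p_j^*w=t^{e_j},\qquad e_j=c_j-gj+1 .
\]
Let $X=\Sphere^{c_0}\sqcup\bigsqcup_{j\in J}X_j$. Attach finitely many free
orbits of cells of dimension at most $r+1$ to $X$ to obtain an $r$-connected
complex $\K$. It has dimension $n$, and monotonicity gives $c_k(\K)\geq c_k$ for
all $k$.

Extend each $p_j$ by a constant on the other summands of $\overline X$, and then
to $\overline\K$, using that $Y_j$ is $r$-connected. Fix $k$ and put $m=c_k+1$.
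For $j\in J$ with $j>k$,
\begin{equation}\label{eq:slope}
e_j+gk=c_j-g(j-k)+1\leq m .
\end{equation}
In $H^m(\overline\K)$ we have
\begin{equation}\label{eq:relation}
t^m=\sum_{j\in J,\ j>k}t^{m-e_j}\,p_j^*w .
\end{equation}
Indeed, this holds on $\overline X$, because $\Sphere^{c_0}$ and the $X_j$ with
$j\leq k$ have dimension less than $m$. Restriction to $\overline X$ is injective
in degree $m$, because $m\geq r+2$.

Suppose that $f\colon\Sphere^{m+k}\to\susp^k(\K)$ is equivariant. By
\eqref{eq:phi}, $\varphi_f$ takes the value $1$ on the left side of
\eqref{eq:relation}. By \eqref{eq:slope} and Lemma~\ref{lem:criterion}, it takes
the value $0$ on the right side. Hence no such $f$ exists, and $c_k(\K)=c_k$.

For (a), the sequence $(c_1,c_1,c_2,\dots)$ satisfies the hypothesis of (b) with
$r=1$. Note that $c_1\geq2$, since either $c_1=n$ or the first $j\geq2$ with
$c_j>c_{j-1}$ gives $c_1\geq c_j-g\geq6$. Let $\mathcal L$ realize this sequence,
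and let $\mathcal T\to\mathcal L$ be as in Theorem~\ref{thm:leary}. This map is
equivariant, so $\mathcal T$ is free. Its suspension is an integral homology
isomorphism between simply connected spaces, so $c_k(\mathcal T)=c_k$ for
$k\geq1$. Also $\coind(\mathcal T)=1$: the space is connected, and by
asphericity an equivariant map from $\Sphere^2$ would extend to spheres of all
dimensions, contradicting \eqref{eq:chain}.

Triangulate $\K=\mathcal T\sqcup\Sphere^{c_0}$. Then $c_0(\K)=c_0$. Since
$c_0\leq c_1$, there is an equivariant map
$\susp(\Sphere^{c_0})\to\susp(\mathcal T)$, and after an equivariant homotopy it
preserves the two poles. Thus $\susp(\K)$ retracts equivariantly onto
$\susp(\mathcal T)$, and $c_k(\K)=c_k$ for $k\geq1$ as well.
\end{proof}

\section{Proof of the Bound for Simply Connected Complexes}

Let $\Gamma_N(X)$ be the space of equivariant maps $\Sphere^N\to X$, for
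$0\leq N\leq\infty$. We first compare $\Gamma_N(Y)$ with $\Gamma_N(\susp(Y))$
when
\begin{equation}\label{eq:product}
Y=\prod_{\alpha\in I}K(\F,q_\alpha),\qquad q_\alpha\geq1,
\end{equation}
where the action on $Y$ is trivial and each value $q_\alpha$ occurs finitely
often. We then resolve $\overline\K$ by such products. This strategy comes from
the proofs of the Sullivan conjecture; see~\cite{Carlsson,Lannes}. The extra
work lies in making each step independent of $\K$.

Let $\Fix$ be the left adjoint of the functor $L\mapsto\F[t]\otimes L$ from
unstable modules over the Steenrod algebra to unstable $\F[t]$-modules. It is
exact, and $\Fix(\F[t]\otimes L)=TL$, where $T$ is Lannes's
functor~\cite[Section~4]{Lannes}.

\begin{theorem}[Lannes {\cite[Th\'eor\`eme~4.3.1]{Lannes}}]\label{thm:lannes}
Let $X$ be a $\Ztwo$-space and let $Z\to\Gamma_\infty(X)$ be a map. Suppose that
$X$ and $Z$ are $2$-complete and have cohomology of finite type. If the induced
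map $\Fix H^*_{\Ztwo}(X)\to H^*(Z)$ is an isomorphism, then
$Z\to\Gamma_\infty(X)$ is a weak equivalence.
\end{theorem}

\begin{lemma}\label{lem:uniform}
For all $m,j\geq0$ there is an $N=N(m,j)>m$ with the following property. For every
$Y$ as in \eqref{eq:product}, each map
\[
f\colon(D^j,\partial D^j)\to\bigl(\Gamma_N(\susp(Y)),\Gamma_N(Y)\bigr)
\]
becomes, after restriction to $\Sphere^m$, homotopic relative to $\partial D^j$
to a map into $\Gamma_m(Y)$.
\end{lemma}

\begin{proof}
Factors with $q_\alpha>N+j+1$ have no effect, so it suffices to find one $N$ that
works for all finite $I$.

First fix a finite product $Y$. Then $Z=\Gamma_\infty(Y)=\Map(\RP^\infty,Y)$ is a
finite product of spaces $K(\F,q)$ with $q\geq0$, and $H^*(Z)\cong TH^*(Y)$. The
involution exchanges the two wedge summands of $\susp(Y)/Y$, so $t$ annihilates
$H^*_{\Ztwo}(\susp(Y),Y)$. By its definition as an adjoint, $\Fix$ vanishes on
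modules annihilated by $t$. Exactness now gives
$\Fix H^*_{\Ztwo}(\susp(Y))\cong H^*(Z)$. The space $\susp(Y)$ is simply connected
and its homotopy groups are finite $2$-groups, so it is $2$-complete. By
Theorem~\ref{thm:lannes}, $\Gamma_\infty(Y)\to\Gamma_\infty(\susp(Y))$ is a weak
equivalence.

For finite $N$, all homotopy sets of $\Gamma_N(Y)$ and $\Gamma_N(\susp(Y))$ are
finite. Those for $N=\infty$ are therefore their inverse limits. By compactness,
the following holds for all large $N$, depending on $Y$.
\begin{enumerate}
\item[$(*)$] If $j\geq1$, restriction from $\Sphere^N$ to $\Sphere^m$ is trivial on
the relative homotopy set $\pi_j(\Gamma_N(\susp(Y)),\Gamma_N(Y),0)$. If $j=0$,
every element of $\Gamma_N(\susp(Y))$ restricts, up to homotopy, to an element of
$\Gamma_{m+1}(Y)$.
\end{enumerate}
Call a product \emph{small} if $\sum q_\alpha\leq m+j$. There are finitely many
small products, so one $N>m$ satisfies $(*)$ for all of them. We show that this
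$N$ works for every $Y$.

Regard $Y$ as a topological abelian group. For $J\subseteq I$, let
$p_J\colon Y\to Y$ be the projection onto the subproduct indexed by $J$, and call
$J$ small if this subproduct is small. The group $\Gamma_N(Y)$ acts on our pair of
mapping spaces by pointwise translation, compatibly with restriction. If
$j\geq1$, translate so that $f$ sends the base point to $0$. If $j=0$, let
$\iota_\alpha$ be the fundamental classes. They are primitive, so translation by
$u$ adds $\varphi_u(\iota_\alpha)$ to $\varphi_f(\iota_\alpha)$. Thus we may
arrange that $\varphi_f(\iota_\alpha)=0$ whenever $q_\alpha\leq m$.

For $j\geq1$, let $\Phi$ be the homotopy fiber of $Y\to\susp(Y)$ over $0$, and put
$i=j-1$. For $j=0$, put $\Phi=\susp(Y)$ and $i=0$. In both cases $\Phi$ is a
pointed $\Ztwo$-space that is connected and simple; in the first case it is
nonequivariantly $Y\times\Omega\susp(Y)$. The restriction of $f$ defines
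$x\in\pi_i\Gamma_m(\Phi)$. By $(*)$, $p_Jx$ is trivial for every small $J$. For
$j=0$ this uses our normalization, together with the fact that a map from
$\RP^m$ to a product \eqref{eq:product} is null if it kills the fundamental
classes. It remains to prove that $x$ is trivial.

On an abelian group on which the $p_J$ act, the operators
\[
\varepsilon_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}p_{J'}
\]
are orthogonal idempotents with sum $1$. Call the group small if
$\varepsilon_J=0$ for every $J$ that is not small. This property passes to
subquotients and extensions. In a small group, an element killed by all small
$p_J$ is zero. The splitting
\[
\susp(Y)\simeq\bigvee_{\emptyset\neq J\subseteq I}\Sigma\bigwedge_{\alpha\in J}K(\F,q_\alpha)
\]
is compatible with the projections. By the Hilton--Milnor theorem,
$\varepsilon_J\pi_l(\susp(Y))$ is a sum of groups $\pi_l(\Sigma C)$, where $C$ is a
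smash product containing each $K(\F,q_\alpha)$ with $\alpha\in J$. It vanishes for
$l\leq\sum_{\alpha\in J}q_\alpha$. Hence $\pi_l(\susp(Y))$ is small for
$l\leq m+j$. The same holds for $\pi_l(Y)$, and so $\pi_l(\Phi)$ is small for
$l\leq m+i$.

We show by induction on $l\leq m$ that $x$ is trivial in $\pi_i\Gamma_l(\Phi)$,
starting from the point $\Gamma_{-1}(\Phi)$. The fibration
$\Gamma_l(\Phi)\to\Gamma_{l-1}(\Phi)$ has fiber $\Omega^l\Phi$. The elements of
$\pi_i\Gamma_l(\Phi)$ that are trivial on $\Sphere^{l-1}$ therefore form a quotient
group of $\pi_{i+l}(\Phi)$, naturally in the $p_J$. This holds also for $i=0$:
since $\Phi$ is simple, the fundamental group of the base acts on
$\pi_0(\Omega^l\Phi)$ by translations. The quotient is small, so the restriction of
$x$ vanishes in it.
\end{proof}

For a pointed connected space $E$, let $R^\bullet E$ be its Bousfield--Kan
cosimplicial $\F$-resolution, and let $R_sE=\operatorname{Tot}_sR^\bullet E$. We
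need the following properties~\cite[Chapters~I and~III]{BK}.
\begin{enumerate}
\item[(i)] If $E$ is finite, each term of $R^\bullet E$ is homotopy equivalent to a
product \eqref{eq:product}. Every cohomology class of $E$ extends to $R_0E$.
\item[(ii)] The spaces $R_sE$ are connected and form a tower under $E$. The space
$R_0E$ and the fibers of $R_sE\to R_{s-1}E$ are simplicial $\F$-vector spaces, of
finite type if $E$ is finite.
\item[(iii)] For all $i,s$ there is an $s'\geq s$ such that
$H_i(R_{s'}E,E)\to H_i(R_sE,E)$ is zero; see~\cite[III.6.5]{BK} and~\cite{Dror}.
\end{enumerate}
In (iii), one $s'$ works for all finite $E$, because each of them is a retract of
the wedge of all of them. When $E=\overline\K$, we extend $t$ to $R_0E$ and pull it
back to the tower.

The next lemma is related to the mod $2$ homological criterion for the co-index
due to Lim, M\'emoli, and Wang~\cite[Theorem~C]{LMW}.

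\begin{lemma}\label{lem:tower}
For every $m\geq1$ there is an $s$ with the following property. If $\K$ is a simply
connected complex and some map $h\colon\RP^{m+1}\to R_s\overline\K$ has
$h^*t\neq0$, then $\coind(\K)\geq m$.
\end{lemma}

\begin{proof}
Call a tower of groups $G_s$, depending on $\K$, \emph{negligible} if for each $s$
there is an $s'$, independent of $\K$, such that $G_{s'}\to G_s$ is trivial.
Subquotients and extensions of negligible towers are negligible.

Let $X_s$ be the double cover of $R_s\overline\K$ classified by $t$. This is a tower
of connected free $\Ztwo$-spaces under $\K$, and $h$ lifts to an equivariant map
$\Sphere^{m+1}\to X_s$. By (iii) and the Gysin sequence, each $H_i(X_s,\K)$ is
negligible. By (ii), each $\pi_i(X_s)$ has a normal series of length $s+1$ with
elementary abelian $2$-groups as quotients.

As $H_1(X_s)=H_1(X_s,\K)$ is negligible, a long enough transition map takes the
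fundamental group into the subgroup generated by squares and commutators.
Composing $s+1$ such maps shows that $\pi_1(X_s)$ is negligible. Long transition
maps therefore lift to the universal covers. These covers lie under $\K$ and
carry involutions given by $\pi_1(\overline\K)=\Ztwo$. The lifted maps are
equivariant, by uniqueness of lifts. The two towers thus factor through each
other, and we may assume that every $X_s$ is simply connected.

Let $\Phi_s$ be the homotopy fiber of $\K\to X_s$. The relative Serre spectral
sequence of the path fibration,
\[
H_p(X_s,\K)\otimes H_q(\Omega X_s)\Longrightarrow\widetilde H_{p+q-1}(\Phi_s),
\]
shows that $\Phi_s$ has negligible reduced homology in each degree. The group
$\pi_1(\Phi_s)$ is a quotient of $\pi_2(X_s)$, so the argument just given shows that
it is negligible. Hence the universal cover of $\Phi_s$ also has negligible reduced
homology.

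Suppose inductively that the $(i-1)$-connected cover of $\Phi_s$ has negligible
reduced homology, where $i\geq2$, and put $G_s=\pi_i(\Phi_s)$. By the Hurewicz and
universal coefficient theorems, $G_s/2G_s$ and $\{x\in G_s:2x=0\}$ are negligible.
Given $s$, choose $s''\geq s'\geq s$ so that the transition from $s''$ to $s'$ kills
the first tower and the transition from $s'$ to $s$ kills the second. Each
$x\in G_{s''}$ maps to some $2y\in G_{s'}$, and the image $\psi(x)$ of $y$ in $G_s$
depends only on $x$. Thus
\begin{equation}\label{eq:double}
\text{the map }G_{s''}\to G_s\text{ equals }2\psi\text{ for a canonical homomorphism }\psi .
\end{equation}
For a finitely generated abelian group $G$, doubling induces zero on
$\widetilde H^*(K(G,i-1))$, since by Serre's computation this algebra is generated
by stable operations on the fundamental class. So $K(G_s,i-1)$ has negligible
reduced homology. By the Serre spectral sequence, so does the $i$-connected cover of
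$\Phi_s$. This completes the induction, and \eqref{eq:double} holds for all
$i\geq1$.

The groups $\pi_i(X_s,\K)=\pi_{i-1}(\Phi_s)$, $i\geq2$, are $\Ztwo$-modules. The map
$\psi$ is equivariant because it is canonical. Since $2$ annihilates the
cohomology of $\Ztwo$ in positive degrees, the towers
$H^i(\Ztwo;\pi_i(X_s,\K))$ are negligible.

Now take an equivariant map $\Sphere^{m+1}\to X_s$. We may deform it to send
$\Sphere^1$ into $\K$. If it sends $\Sphere^{i-1}$ into $\K$, where $2\leq i\leq m$,
the obstruction to deforming it so that it sends $\Sphere^i$ into $\K$ lies in
$H^i(\Ztwo;\pi_i(X_s,\K))$. This obstruction dies further down the tower. We
descend at most $m-1$ times, by amounts independent of $\K$. If the initial $s$ is
large enough, we obtain an equivariant map $\Sphere^m\to\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Assume $m\geq1$ and choose $s$ as in Lemma~\ref{lem:tower}. Using
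Lemma~\ref{lem:uniform}, put $N_{s+1}=m+1$ and $N_j=N(N_{j+1},j)$ for
$j=s,\dots,0$. We show that $N=N_0$ works.

The space $R_s\overline\K$ is the homotopy limit of a diagram $S\mapsto Y_S$ under
$\overline\K$. Here $S$ runs over the nonempty subsets of $\{0,\dots,s\}$, and $Y_S$
is the term of $R^\bullet\overline\K$ in degree $|S|-1$;
see~\cite[Section~6]{Sinha}. A point of a homotopy limit of this shape is a family
of maps defined on the simplices $\Delta^S$ and compatible on faces.

Let $f\colon\Sphere^{N_0}\to\susp(\K)$ be equivariant. The maps
$\K\to\overline\K\to Y_S$ give a compatible family of constant maps
$\Delta^S\to\Gamma_{N_0}(\susp(Y_S))$. Suppose that, on $\Sphere^{N_j}$, we have
deformed this family so that $\Delta^S$ maps into $\Gamma_{N_j}(Y_S)$ whenever
$|S|\leq j$. Restrict to $\Sphere^{N_{j+1}}$. By Lemma~\ref{lem:uniform}, we can
achieve the same for $|S|=j+1$ by homotopies fixed on the boundaries. Extend these
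homotopies to the larger simplices by the homotopy extension property.

After $s+1$ steps we have compatible maps $\Delta^S\to\Map(\RP^{m+1},Y_S)$, and
hence a map $h\colon\RP^{m+1}\to R_s\overline\K$. Consider a vertex $S$, for which
$Y_S=R_0\overline\K$, and the class in $H^1(Y_S)$ that extends $t$. The value of
$\varphi$ on this class is initially $\varphi_f(t)=1$. Restrictions and homotopies
do not change it. Thus $h^*t\neq0$, and Lemma~\ref{lem:tower} gives
$\coind(\K)\geq m$.
\end{proof}

\section{Proof of the Result on the Stable Co-Index}

A \emph{chain of degree} $d\geq1$ on a free $\Ztwo$-space $X$ is a sequence
$x_0,\dots,x_L\in H^d_{\Ztwo}(X)$ such that
\begin{equation}\label{eq:induction}
x_0=t^d,\qquad x_L=0,\qquad x_i(x_{i+1}+t^d)=0\quad(0\leq i<L).
\end{equation}
These equations are a homogeneous form of the induction principle studied in
proof complexity~\cite{BP}. If $X$ has such a chain, then
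\begin{equation}\label{eq:chainbound}
\coind(\susp^k(X))\leq2(d+k)-1\qquad\text{for all }k\geq0 .
\end{equation}
Indeed, for an equivariant map $f\colon\Sphere^{2(d+k)}\to\susp^k(X)$, formulas
\eqref{eq:phi} and \eqref{eq:mult} would give $\varphi_f(x_i)=1$ for all $i$ by
induction, whereas $x_L=0$.

Write $Q=\Omega^\infty\Sigma^\infty$, with trivial action on the suspension
coordinates. A \emph{stable section of order} $m$ of $X$ is an equivariant map
$\Sphere^m\to Q(X_+)$ whose composite with $Q(X_+)\to Q(S^0)$ is equivariantly
homotopic to the constant map $1$.

\begin{lemma}\label{lem:section}
If a connected complex $X$ has a stable section of order $m$, then
$c_\infty(X)\geq m$.
\end{lemma}

\begin{proof}
For large $k$, the section $s$ takes values in $\Omega^k\Sigma^k(X_+)$ and the
homotopy takes values in $\Omega^kS^k$. Choose $k>m$ such that, in addition, the sum
of $k$ copies of the tautological line bundle on $\RP^m$ is trivial. This is
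possible because $\widetilde{KO}(\RP^m)$ is finite. A trivialization is a map
$\rho\colon\Sphere^m\to O(k)$ with $\rho(-x)=-\rho(x)$. The maps
$(\rho(x)\wedge1)\circ s(x)\circ\rho(x)^{-1}$ define an equivariant map
\[
S^{k\sigma}\wedge\Sphere^m_+\longrightarrow S^{k\sigma}\wedge X_+
\]
that commutes with the projections to $S^{k\sigma}$ up to equivariant homotopy.
Precompose it with the collapse
$\Sphere^{m+k}=\susp^k(\Sphere^m)\to S^{k\sigma}\wedge\Sphere^m_+$, whose projection
to $S^{k\sigma}$ factors through $D^k$. We obtain an equivariant map from
$\Sphere^{m+k}$ to the homotopy pullback $P$ of
\[
D^k\longrightarrow S^{k\sigma}\longleftarrow S^{k\sigma}\wedge X_+ .
\]
The space $\susp^k(X)$ completes this diagram to a homotopy pushout square. Its map
to $D^k$ is $(k+1)$-connected, and its map to $S^{k\sigma}\wedge X_+$ is
$(k-1)$-connected. By the Blakers--Massey theorem, $\susp^k(X)\to P$ is
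$(2k-1)$-connected. Since $m+k\leq2k-1$, our map lifts to $\susp^k(X)$.
\end{proof}

The following operation raises the order of a stable section while keeping the
degree of a chain. Choose a vertex $x_*$ of a connected complex $X$. Form $X^+$ by
attaching an interval to $X$ along $\{x_*,-x_*\}$. The involution reflects this
interval and fixes its midpoint $o$. Put
\[
X'=(X\times X^+)\cup(X^+\times X)\subset X^+\times X^+ .
\]
With the diagonal action, $X'$ is a finite connected free $\Ztwo$-CW complex.

\begin{lemma}\label{lem:doubling}
If $X$ has a chain of degree $d$, then so does $X'$. If $X$ has a stable section of
order $m\geq1$, then $X'$ has one of order $m+1$.
\end{lemma}

\begin{proof}
By the Mayer--Vietoris sequence, restriction gives
$H^i_{\Ztwo}(X^+)\cong H^i_{\Ztwo}(X)\oplus H^i_{\Ztwo}(o)$ for $i\geq1$. Given a
chain $(x_i)$ on $X$, define classes on $X^+$ by $y_i=(x_i,t^d)$ and $z_i=(x_i,0)$.
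Both sequences satisfy the quadratic relations in \eqref{eq:induction}. Moreover,
$y_0=t^d$, $z_L=0$, and the class $u=y_L=z_0+t^d$ vanishes on $X$. It follows that
$u\times u$ vanishes on $X'$. Hence
\[
y_0\times1,\ \dots,\ y_L\times1,\ 1\times z_0,\ \dots,\ 1\times z_L
\]
is a chain on $X'$.

Let $s$ be a stable section of order $m$ of $X$. Using sums and pointwise smash
products of stable maps, define
\[
s'=s\wedge o+o\wedge s-s\wedge s\colon\Sphere^m\longrightarrow Q(X'_+).
\]
It is equivariant, and its image in $Q(S^0)$ is $1+1-1=1$ up to equivariant
homotopy. Now forget the action and split $\Sphere^m_+$ stably as $S^0\vee S^m$.
Since $X$ is connected, the components of $s$ are the class of $x_*$ and some
$\theta\in\pi^{\mathrm{st}}_m(X_+)$. The reduced diagonal of $S^m$ is null, so the
second component of $s'$ is
\[
\theta\wedge o+o\wedge\theta-\theta\wedge x_*-x_*\wedge\theta .
\]
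This is zero in $\pi^{\mathrm{st}}_m(X'_+)$, because a path in $X^+$ joins $o$ to
$x_*$. Thus $s'$ extends over a hemisphere of $\Sphere^{m+1}$.

The obstruction to extending the homotopy in $Q(S^0)$ over this hemisphere lies in
$\pi^{\mathrm{st}}_{m+1}(S^0)$. The group $\pi^{\mathrm{st}}_{m+1}(X'_+)$ maps onto
this group, so we can remove the obstruction by changing the extension.
Equivariance then determines the map and the homotopy on the other hemisphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $X$ be an $r$-connected complex. Let $P$ be the space of paths
$\gamma\colon[-1,1]\to\susp(X)$ from the south pole to the north pole, with
involution $\gamma(\tau)\mapsto-\gamma(-\tau)$. The meridians define an equivariant
map $X\to P$, which is $(2r+1)$-connected by Freudenthal's theorem. Any equivariant
map $\susp(\Sphere^m)\to\susp(X)$ can be deformed to preserve the poles, and then
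gives an equivariant map $\Sphere^m\to P$. Hence
\[
\coind(X)\geq\min\{2r+1,\ \coind(\susp(X))-1\}.
\]
Apply this to the $(r+k)$-connected complexes $\susp^k(\K)$. Downward induction
from large $k$ gives the inequality of the theorem.

For sharpness, put $d=r+1$. The circle $\Sphere^1$ has a stable section of order $1$,
and $(t^d,0)$ is a chain on it. Applying Lemma~\ref{lem:doubling} $n-1$ times, and
then Lemma~\ref{lem:section}, gives a complex with a chain of degree $d$ and with
$c_\infty\geq n$. Its $n$-skeleton $X$ has both properties too.

Attach finitely many free orbits of cells of dimension at most $d\leq n$ to $X$ to
obtain an $r$-connected complex $\K$. Then $\dim\K=c_\infty(\K)=n$. Restriction from
$\overline\K$ to $\overline X$ is onto in degree $d$ and injective in degree $2d$.
Thus the chain extends to $\K$, with its end terms extended by $t^d$ and $0$. Now
\eqref{eq:chainbound} and \eqref{eq:chain} give
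\[
\coind(\susp^k(\K))\leq\min\{2(r+k)+1,\ n+k\}
\]
for every $k$, as required.
\end{proof}

\end{document}
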